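\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bk}{\operatorname{bk}}
\newcommand{\cnt}{\texttt{\#}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Counting books in Nosal graphs: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $m$-edge graph is \emph{Nosal} if its spectral radius $\lambda$ exceeds $\sqrt m$. Chen, Li and Tang proved that, for each fixed $t$, such a graph contains at least $\bigl(\frac{1}{t!\,2^t}-o(1)\bigr)m^{t/2}$ copies of the book $B_t$, and that the constant is sharp. For $t=2$ this gives $(\frac18-o(1))m$ kites. We give a short double-counting proof that treats all $t$ at once. It rests on the following new fact: if the largest book has size $(\lambda-s)/2$ with $s>0$, then at least $s$ edges lie in at least $s/4$ triangles each. We also give short proofs of their theorems on the booksize and on triangles, including the equality cases, and we describe the Nosal graphs with asymptotically fewest books.
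\end{abstract}

\section{Introduction}

All graphs are finite and simple, and isolated vertices are discarded. We write $m$ for the number of edges of $G$, $\lambda=\lambda(G)$ for the largest eigenvalue of its adjacency matrix, and $t(G)$ for its number of triangles. Nosal \cite{Nosal} showed that $\lambda>\sqrt m$ forces a triangle. Following Li, Liu and Zhang \cite{LLZ}, we call a graph with $\lambda>\sqrt m$ a \emph{Nosal graph}. The \emph{book} $B_t$ consists of $t$ triangles on one edge, its \emph{spine}, and $\bk(G)$ is the largest number of triangles on an edge of $G$.

Chen, Li and Tang \cite{CLT} recently proved several supersaturation theorems for Nosal graphs. Most of their work goes into the sharp count of books, and our main purpose is to give a simple proof of that theorem. Their remaining theorems also have short proofs, which we include.

\subsection{Counting kites and books}

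Let $\cnt B_t(G)$ be the number of copies of $B_t$ in $G$, not necessarily induced. Ning and Zhai \cite{NZ} proved that a Nosal graph has at least $\lfloor\frac12(\sqrt m-1)\rfloor$ triangles. For the \emph{kite} $B_2=C_4^+$, Li, Liu and Zhang \cite{LLZ} obtained $\Omega(m)$ copies. The sharp constant for every $t$ is given by \cite[Theorems 1.9 and 4.11]{CLT}.

\begin{theorem}[Chen--Li--Tang \cite{CLT}]\label{thm:main}
Fix $t\ge1$. Every Nosal graph $G$ with $m$ edges satisfies
\[
\cnt B_t(G)\ge\Bigl(\frac1{t!\,2^t}-o(1)\Bigr)m^{t/2},
\]
and the constant $\frac1{t!\,2^t}$ cannot be increased.
\end{theorem}

As far as we know, the proof in \cite{CLT} is the only one for $t\ge2$. It decomposes $G$ around a vertex of largest Perron weight and sorts the edges in its neighborhood into three classes. It then absorbs one class into a deficit term, bounds that term, and finishes with a case analysis around an exceptional edge. We replace all of this by the next statement, which involves neither $t$ nor asymptotics.

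\begin{theorem}\label{thm:many}
Let $G$ be a Nosal graph and put $s:=\lambda-2\bk(G)$. If $s>0$, then at least $s$ edges of $G$ lie in at least $s/4$ triangles each.
\end{theorem}

Theorem~\ref{thm:main} follows at once. If $s$ is small, the largest book already contains enough copies of $B_t$. If $s$ is large, there are far more copies than needed. The argument also shows that the $o(1)$ can be taken to be $O_t(m^{-1/(2t+4)})$.

In \cite{CLT}, sharpness is also phrased as the convergence of $\min_G\cnt B_t(G)/m^{t/2}$ to $\frac1{t!\,2^t}$, where $G$ ranges over the $m$-edge Nosal graphs. The construction there has $m=4q^2+1$, so it determines the \emph{lower} limit, as does Theorem~\ref{thm:main}. The following result shows that the limit itself does not exist.

\begin{proposition}\label{prop:near}
Fix $t\ge1$, and consider a sequence of Nosal graphs with $m\to\infty$ and $\cnt B_t(G)=\bigl(\frac1{t!\,2^t}+o(1)\bigr)m^{t/2}$. Then all but finitely many of them are complete bipartite graphs with one edge added, and have $m-1$ composite.
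\end{proposition}

\subsection{The largest book}

Nikiforov \cite{Nik21} showed that Nosal graphs satisfy $\bk(G)=\Omega(m^{1/4})$. The bound $\bk(G)>\gamma\sqrt m$ was then proved with $\gamma=\frac1{24}$ in \cite{LLZ}, with $\gamma=\frac19$ in \cite{ZLL}, and with $\gamma=\frac14$ in \cite{CLT}. Zhao, You, Zeng and Zhang reached the optimal constant; see Li, Liu and Ning \cite{LLN} for refinements.

\begin{theorem}[Zhao--You--Zeng--Zhang \cite{ZYZZ}]\label{thm:bk}
If $m\ge1$, $\lambda\ge\sqrt m$ and $G$ is not complete bipartite, then $\bk(G)\ge\lambda/3$.
\end{theorem}

This implies both booksize theorems of \cite{CLT}. Every Nosal graph has $\bk(G)>\frac14\sqrt m$, and every $B_{r+1}$-free graph with $m\ge(4r)^2$ has $\lambda\le\sqrt m$, with equality exactly for complete bipartite graphs. Theorem~\ref{thm:bk} is a by-product of our first lemma. The proof is that of \cite{ZYZZ,LLN}, with their charging step shortened to one inclusion of sets.

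\subsection{Counting triangles}

Bollob\'as and Nikiforov \cite{BN07} proved that $t(G)\ge\frac13\lambda(\lambda^2-m)$. Near the threshold $\lambda=\sqrt m$, the following bound is stronger.

\begin{theorem}[Chen--Li--Tang \cite{CLT}]\label{thm:linear}
If $m\ge1$, then $t(G)\ge m(\lambda-\sqrt m\,)$, with equality exactly for complete bipartite graphs. In particular, $\lambda\ge\sqrt m+q$ with $q>0$ implies $t(G)>qm$.
\end{theorem}

This is asymptotically tight. Indeed, for fixed $k\ge2$ and large $p$, the split graph $K_k\vee pK_1$ has $\lambda=\sqrt m+\frac{k-1}2+o(1)$ and $t(G)=\frac{k-1}2m-O(1)$. Zhang and Zhai \cite{ZZ} obtained an exact result at the spectral radius of the split graph with $k=2$. The case $k=3$ is called the third layer.

\begin{theorem}[Chen--Li--Tang \cite{CLT}]\label{thm:third}
If $m\ge3$ and $\lambda\ge1+\sqrt{m-2}$, then $t(G)\ge m-2$, with equality exactly for $G=K_3\vee\frac{m-3}3K_1$.
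\end{theorem}

\paragraph{Proof overview.}
We start from the two Perron-weighted counts behind Theorem~\ref{thm:bk}. They come from \cite{ZYZZ,LLN}, and are weighted forms of counts of Khad\v{z}iivanov and Nikiforov \cite{KN} and of Bollob\'as and Nikiforov \cite{BN05}. In \cite{ZYZZ,LLN}, the number of triangles on each edge is replaced by $\bk(G)$. If these numbers are kept, the counts say that their weighted average is at least $\frac12(\lambda-\bk(G))$. Our new step, Lemma~\ref{lem:share}, shows that a small set of edges cannot make this average much larger than $\lambda/4$, unless $\bk(G)$ is nearly $\lambda/2$ or more. The reason is that every triangle on such an edge also gives weight to its two other edges.

\paragraph{Organization.}
Section~\ref{sec:books} contains the complete proofs of Theorems~\ref{thm:main}, \ref{thm:many} and~\ref{thm:bk}. Section~\ref{sec:triangles} treats triangles, Section~\ref{sec:near} proves Proposition~\ref{prop:near}, and Section~\ref{sec:end} raises two questions. We assume only the Perron--Frobenius theorem and, for Theorem~\ref{thm:third}, Cauchy interlacing.

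\section{Books and kites in Nosal graphs}\label{sec:books}

Let $G$ have $m\ge1$ edges and write $b:=\bk(G)$. Fix a nonnegative eigenvector $x$ for $\lambda$ whose entries sum to $1$. With $x(S):=\sum_{v\in S}x_v$, we have $x(N(v))=\lambda x_v$ for every vertex $v$. For an edge $e=uv$, define
\[
\tau(e):=|N(u)\cap N(v)|,\qquad
c(e):=x\bigl(N(u)\cap N(v)\bigr),\qquad
z(e):=1-x\bigl(N(u)\cup N(v)\bigr).
\]
Thus $z(e)$ is the weight of the vertices adjacent to neither end of $e$. Put $C:=\sum_e c(e)$ and $Z:=\sum_e z(e)$. A triangle $uvw$ contributes $x_w$ to $c(uv)$, $x_v$ to $c(uw)$ and $x_u$ to $c(vw)$. Hence $C=\sum_T x(T)$, where $T$ runs over the triangles.

\begin{lemma}[cf.\ \cite{ZYZZ,LLN}]\label{lem:counts}
We have
\[
C-Z=\lambda^2-m\qquad\text{and}\qquad
\lambda C\le\sum_e\tau(e)\bigl(2c(e)+z(e)\bigr).
\]
In particular, if $\lambda\ge\sqrt m$, then
\begin{equation}\label{eq:average}
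(\lambda-b)\,C\le2\sum_e\tau(e)c(e).
\end{equation}
\end{lemma}

\begin{proof}
For each edge $e=uv$, inclusion--exclusion gives
\begin{equation}\label{eq:edge}
\lambda(x_u+x_v)=1+c(e)-z(e).
\end{equation}
Sum over the edges. The left side becomes $\lambda\sum_v x(N(v))=\lambda^2$, which proves the identity.

Let $uvw$ be a triangle. A neighbor of $w$ is adjacent to $u$, to $v$, or to neither, so
\[
\lambda x_w\le c(uw)+c(vw)+z(uv).
\]
Summing over all triangles and the three choices of $w$ in each proves the inequality. Finally, if $\lambda\ge\sqrt m$, then $\sum_e\tau(e)z(e)\le bZ\le bC$, and \eqref{eq:average} follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:many}}

\begin{lemma}\label{lem:share}
Every set $H$ of edges satisfies
\[
\sum_{e\in H}\bigl(\tau(e)-|H|\bigr)c(e)\le\frac\lambda2\sum_{e\notin H}c(e).
\]
\end{lemma}

\begin{proof}
For $e=uv\in H$, let $n_e$ count the triangles whose only edge in $H$ is $e$. Two edges lie in at most one common triangle, so $n_e\ge\tau(e)-|H|$. Also $c(e)\le\min\{\lambda x_u,\lambda x_v\}\le\frac\lambda2(x_u+x_v)$. The left side is therefore at most
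\[
\frac\lambda2\sum_{e=uv\in H}n_e\,(x_u+x_v).
\]
A triangle $uvw$ counted by $n_{uv}$ contributes $x_v$ to $c(uw)$ and $x_u$ to $c(vw)$, and both of these edges lie outside $H$. No triangle is counted twice, so the last sum is at most $\sum_{e\notin H}c(e)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:many}}]
Let $H:=\{e:\tau(e)\ge s/4\}$ and suppose that $|H|<s$. For $e\in H$ we have $2\tau(e)\le(b+|H|)+(\tau(e)-|H|)$. So \eqref{eq:average} and Lemma~\ref{lem:share} give
\[
(\lambda-b)\,C\le\sum_{e\in H}\bigl(b+|H|\bigr)c(e)+\sum_{e\notin H}\Bigl(\frac\lambda2+2\tau(e)\Bigr)c(e).
\]
Every coefficient on the right is strictly less than $b+s=\frac\lambda2+\frac s2=\lambda-b$. Since $C\ge\lambda^2-m>0$, this is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Let $m$, and hence $\lambda$, be large, and put $\varepsilon:=\lambda^{-1/(t+2)}$. If $\lambda-2b\le\varepsilon\lambda$, then
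\[
\cnt B_t(G)\ge\binom bt\ge\bigl(1-O_t(\varepsilon)\bigr)\frac{\lambda^t}{t!\,2^t}.
\]
Otherwise, Theorem~\ref{thm:many} provides at least $\varepsilon\lambda$ edges with $\tau(e)\ge\varepsilon\lambda/4$. A copy of $B_t$ has at most three possible spines, so
\begin{equation}\label{eq:toomany}
\cnt B_t(G)\ge\frac{\varepsilon\lambda}3\binom{\lceil\varepsilon\lambda/4\rceil}{t}
=\Omega_t\bigl(\lambda^{t+1/(t+2)}\bigr).
\end{equation}
In both cases the lower bound follows from $\lambda>\sqrt m$.

For sharpness, we use the example of \cite{CLT}. Add one edge to the larger class of $K_{4q,q}$, so that $m=4q^2+1$. The unit vector with entries $1/\sqrt{8q}$ on the larger class and $1/\sqrt{2q}$ on the smaller one has Rayleigh quotient $2q+\frac1{4q}>\sqrt m$. Thus the graph is Nosal. All its triangles contain the new edge, so it has exactly $\binom qt=\bigl(\frac1{t!\,2^t}+o(1)\bigr)m^{t/2}$ copies of $B_t$.
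\end{proof}

\subsection{Proof of Theorem \ref{thm:bk}}

\begin{proof}[{\bf Proof of Theorem \ref{thm:bk}}]
By \eqref{eq:average}, we have $(\lambda-b)C\le2bC$. This gives $b\ge\lambda/3$ whenever $C>0$, and in particular for every Nosal graph.

Suppose that $C=0$, so that $Z=0$ as well. Then a vertex of positive weight is adjacent to an end of every edge. Hence $G$ is connected and all weights are positive. Consequently $G$ is triangle-free, and every vertex is adjacent to exactly one end of every edge. For an edge $uv$, the independent sets $N(u)$ and $N(v)$ therefore partition the vertices. If $y\in N(u)$ and $w\in N(v)$, then $w$ is not adjacent to $u$, so it is adjacent to the other end of $uy$. Thus $G$ is complete bipartite, contrary to assumption.
\end{proof}

\section{Triangles}\label{sec:triangles}

Let $\lambda=\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the adjacency matrix $A$. Since $\sum_i\lambda_i^2=2m$ and $\sum_i\lambda_i^3=6t(G)$, every real $\mu$ satisfies
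\begin{equation}\label{eq:shift}
6t(G)=\lambda^3-\mu(2m-\lambda^2)+\sum_{i\ge2}\lambda_i^2(\mu+\lambda_i).
\end{equation}
Ning and Zhai \cite{NZ} used the case $\mu=\lambda$. Two other choices of $\mu$ replace the power-mean, calculus and smoothing lemmas of \cite{CLT}.

\begin{proof}[{\bf Proof of Theorem \ref{thm:linear}}]
For $i\ge2$ we have $(\lambda+|\lambda_i|)^2\le2(\lambda^2+\lambda_i^2)\le4m$, as in the spread bound of \cite{GHK}. So the last sum in \eqref{eq:shift} is nonnegative for $\mu:=2\sqrt m-\lambda$, and
\[
6t(G)\ge\lambda^3-(2\sqrt m-\lambda)(2m-\lambda^2)
=6m(\lambda-\sqrt m\,)+2\sqrt m\,(\lambda-\sqrt m\,)^2 .
\]
If $t(G)=m(\lambda-\sqrt m\,)$, then $\lambda=\sqrt m$ and $t(G)=0$, so $G$ is complete bipartite by Theorem~\ref{thm:bk}. The converse is clear.
\end{proof}

For the third layer, we keep two ideas from \cite{CLT}: we distinguish whether $G$ contains $K_4$, and we use interlacing when it does. In the $K_4$-free case, Lemma~\ref{lem:counts} supplies directly the inequality of Nikiforov \cite{Nik02} that is quoted in \cite{CLT}.

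\begin{proof}[{\bf Proof of Theorem \ref{thm:third}}]
The hypothesis gives $\lambda\ge2$ and $m\le\lambda^2-2\lambda+3$.

Suppose first that $G$ is $K_4$-free. Every vertex has at most two neighbors in a triangle $T$, so $\lambda x(T)\le2$. Hence
\[
2t(G)\ge\lambda C\ge\lambda(\lambda^2-m)\ge\lambda(2\lambda-3)=2(\lambda-1)^2+(\lambda-2)\ge2(m-2).
\]
Equality forces $\lambda=2$, $m=3$ and $G=K_3$.

Now suppose that $G$ contains $K_4$, whose eigenvalues are $3,-1,-1,-1$. Put $L:=\lambda-2\ge1$. Interlacing gives $\lambda_{n-2},\lambda_{n-1},\lambda_n\le-1$, while $\sum_{i\ge2}\lambda_i^2=2m-\lambda^2\le L^2+2$. Thus $|\lambda_i|\le L$ for all $i\ge2$. Take $\mu:=L+\frac1{L+1}$, so that every term of the last sum in \eqref{eq:shift} is nonnegative. Its final three terms are each at least $\mu-1$, because
\[
a^2(\mu-a)-(\mu-1)=(a^2-1)\Bigl(\mu-a-\frac1{a+1}\Bigr)\ge0\qquad(1\le a\le L).
\]
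Since $\mu(L^2-1)=L^3-1$, we obtain
\[
6t(G)\ge\lambda^3-\mu(L^2+2)+3(\mu-1)=\lambda^3-L^3-2=6(\lambda-1)^2\ge6(m-2).
\]

If equality holds, then $\lambda_2=\dots=\lambda_{n-3}=0$ because $\mu>L$, so $A$ has rank $4$. The submatrix $J-I$ on the $K_4$ has inverse $\frac13J-I$. Let $y\in\{0,1\}^4$ record the $k$ neighbors of a vertex $w$ in this clique. Then the column of $w$ is the combination of the four clique columns with coefficient vector $(\frac13J-I)y$. Its diagonal entry is $0=\frac13k^2-k$. As $w$ is not isolated, $k=3$, and $w$ has the same column as the clique vertex it is not adjacent to. So $G$ is complete $4$-partite. If its classes have sizes $1+a_1,\dots,1+a_4$, then
\[
0=t(G)-m+2=\sum_{i<j}a_ia_j+\sum_{i<j<\ell}a_ia_ja_\ell .
\]
Hence at most one $a_i$ is nonzero, and $G=K_3\vee\frac{m-3}3K_1$. Conversely, this graph has $\lambda=1+\sqrt{m-2}$ and $m-2$ triangles.
\end{proof}

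\section{Nosal graphs with fewest books}\label{sec:near}

This section is not needed for any of the theorems above. We use the notation of Section~\ref{sec:books}.

\begin{proof}[{\bf Proof of Proposition \ref{prop:near}}]
The alternative \eqref{eq:toomany} gives too many books, so $b\ge(\frac12-o(1))\lambda$. Fix an edge $e_0=uv$ with $\tau(e_0)=b$. It is the spine of $\binom bt$ copies of $B_t$. Since $m<\lambda^2$, it follows that $b=(\frac12+o(1))\lambda$ and that there are only $o(\lambda^t)$ other copies. An edge $e\ne e_0$ lies in at least $\tau(e)-1$ triangles avoiding $e_0$, so $\max_{e\ne e_0}\tau(e)=o(\lambda)$.

\medskip\noindent\textbf{Step 1. The weights.}
Write $c_0:=c(e_0)$, $z_0:=z(e_0)$, $\sigma:=x_u+x_v$ and $Z':=Z-z_0$. Let $C'$ be the sum of $x(T)$ over the triangles not containing $e_0$, so that $C=c_0+b\sigma+C'$. The inequality of Lemma~\ref{lem:counts}, together with $Z<C$, gives
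\[
C\le c_0+\tfrac12z_0+o(C).
\]
On the other hand, $\lambda\sigma\ge2c_0$ and $Z<C$ give
\[
c_0\le\tfrac12(C-C')+o(C)\qquad\text{and}\qquad z_0<C-Z'.
\]
Therefore $C'+Z'=o(C)$, $c_0\sim C/2$ and $z_0\sim C$. Then $b\sigma\sim C/2$, so $\lambda\sigma\sim C$, and \eqref{eq:edge} yields $C\to\frac23$. In summary,
\[
c_0\to\tfrac13,\qquad z_0\to\tfrac23,\qquad C'+Z'+\sigma\to0 .
\]

\noindent\textbf{Step 2. The structure.}
Let $G':=G-e_0$. Call a vertex $w\notin\{u,v\}$ \emph{good} if every edge of $G'$ has exactly one end in $N(w)$. Every other vertex outside $\{u,v\}$ contributes its weight to $C'$ or to $Z'$. So the good vertices have total weight $1-o(1)$. Let $X$ be the set of good vertices adjacent to neither $u$ nor $v$, and $Y$ the set of those adjacent to both. By Step~1, $x(X)\to\frac23$ and $x(Y)\to\frac13$.

The existence of a good vertex shows that $G'$ is connected and bipartite. Its bipartition is therefore unique, and each good vertex is joined to the whole opposite class. Name the classes $R$ and $S$ so that $u,v\in R$; then $X\subseteq R$ and $Y\subseteq S$.

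Suppose that $y\in R$ and $y'\in S$ are not adjacent. For each $w\in X$, the vertex $y$ is adjacent to neither end of the edge $wy'$, so $Z'\ge|X|\,x_y$. Moreover $\lambda x_y\ge x(Y)$, and $|X|\ge\lambda x(X)$ because every weight is at most $1/\lambda$. Thus $Z'\ge x(X)\,x(Y)\to\frac29$, contradicting Step~1 for large $m$. Hence $G'$ is complete bipartite, and $m-1=|R|\,|S|$ with $|R|\ge2$ and $|S|=b\ge2$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\paragraph{Many large books.}
The edges supplied by Theorem~\ref{thm:many} are guaranteed only $s/4$ triangles each. This suffices for counting books, but it may be far from the truth when $s=o(\lambda)$.

\begin{problem}
Is there an absolute constant $\gamma>0$ such that every Nosal graph has at least $\gamma(\lambda-2\bk(G))$ edges lying in at least $\gamma\lambda$ triangles each?
\end{problem}

\paragraph{The upper limit.}
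By Proposition~\ref{prop:near}, the ratio $\min_G\cnt B_t(G)/m^{t/2}$ stays bounded away from $\frac1{t!\,2^t}$ when $m-1$ runs through the large primes.

\begin{problem}
For fixed $t\ge1$, determine the upper limit of this ratio as $m\to\infty$.
\end{problem}

\end{document}
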